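\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hau}{\mathcal{H}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inr}{inr}
\numberwithin{equation}{section}

\begin{document}

\title{The Cheeger constant of a Jordan domain with necks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om$ be a Jordan domain with Cheeger constant $h(\Om)$, and let $r=1/h(\Om)$. We allow $\Om$ to have any number of necks, of any width, and exclude only one local configuration, which can occur where three necks meet. We show that every minimal Cheeger set of $\Om$ is an explicit hull of disks of radius $r$, whose centers fill a union of components of the open inner parallel set. The number $\pi r^2$ equals the area of these centers minus the area, counted with multiplicity, of the centers of the disks that cut the hull apart. For every Jordan domain, even one whose boundary has positive area, we prove the corresponding inequality and give a necessary and sufficient condition for the classical inner Cheeger formula. The proofs rest on an integral-geometric identity for the Cheeger functional.
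\end{abstract}

\maketitle

\section{Introduction}

The Cheeger constant of a bounded open set $\Om\subset\R^2$ is
\begin{equation}\label{eq:h}
h(\Om)=\inf\Big\{\frac{P(F)}{|F|}:\ F\subset\Om,\ |F|>0\Big\},
\end{equation}
where $P$ is the perimeter and $|\cdot|$ the area; see \cite{Che}. Minimizers exist and are called \emph{Cheeger sets}. A Cheeger set is \emph{minimal} if it contains no Cheeger set of smaller area.

For convex $\Om$ the problem has a complete solution \cite{SZ,KL}. Write $\Om^s=\{x\in\Om:\dist(x,\pa\Om)\ge s\}$ and $r=1/h(\Om)$. The Cheeger set is
\begin{equation}\label{eq:union}
\bigcup_{x\in\Om^r}B_r(x),
\end{equation}
and $r$ is determined by the \emph{inner Cheeger formula}
\begin{equation}\label{eq:inner}
\pi r^2=|\Om^r|.
\end{equation}
Curved strips were treated in \cite{KP,LP}. Leonardi, Neumayer and Saracco \cite{LNS} then showed that \eqref{eq:union} is the maximal Cheeger set, and that \eqref{eq:inner} holds, whenever $\Om$ is a Jordan domain with $|\pa\Om|=0$ that has \emph{no necks of radius $r$}. The last condition means that $\Om^r$ is path-connected. It is also the standing assumption in the later work on prescribed curvature and on the isoperimetric profile \cite{LS20,LS22}; see also \cite{Sar}.

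A neck can make both \eqref{eq:union} and \eqref{eq:inner} false. In the barbell of \cite{LNS} the Cheeger set leaves out some disks of radius $r$. In the bow-ties of \cite[Section 4]{LP} it contains points that no such disk reaches. For one bow-tie, a corrected form of \eqref{eq:inner} is computed there by hand. The purpose of this paper is to find what replaces \eqref{eq:union} and \eqref{eq:inner} in the presence of necks.

Fix $r>0$. From now on a \emph{disk} is an open disk of radius $r$, unless we say otherwise, and $B(x)=B_r(x)$. A \emph{crosscut} of a Jordan domain $U$ is a component $\sigma$ of $U\cap\pa B$ with two distinct endpoints, where $B$ is a disk. It divides $U$ into two Jordan domains. The one containing the points next to $\sigma$ and outside $\ol B$ is the \emph{far side} of $\sigma$, and the other is the \emph{near side}. For crosscuts of $\Om$ we denote the far side by $D(\sigma)$.

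\begin{definition}\label{def:hull}
The \emph{cores} of $\Om$ are the components of the open set $\{x\in\Om:\dist(x,\pa\Om)>r\}$. Given a nonempty family $\cS$ of cores, let $G_\cS$ be their union and let $X_\cS=\bigcup_{y\in G_\cS}B(y)$. A crosscut $\sigma$ of $\Om$ is \emph{essential} if $D(\sigma)$ meets $X_\cS$. The \emph{hull} of $\cS$ is the open set
\[
H_\cS=\Om\setminus\ol{\textstyle\bigcup\{D(\sigma):\ \sigma\text{ is not essential}\}}.
\]
If $B(x)\not\subset\Om$, the \emph{cutting number} of $x$ is
\[
\kappa_\cS(x)=\sum_{\widetilde Q}\big(j_\cS(\widetilde Q)-1\big)_+ .
\]
Here $\widetilde Q$ runs over the components of $\Om\cap B(x)$, and $j_\cS(\widetilde Q)$ is the number of essential crosscuts on $\pa B(x)$ that bound $\widetilde Q$. If $B(x)\subset\Om$ we set $\kappa_\cS(x)=0$.
\end{definition}

So the hull is what remains of $\Om$ when we discard every dead end that a circle of radius $r$ cuts off from the chosen disks. The cutting number counts how many times $B(x)$ interrupts the passages between those disks. Integrals of $\kappa_\cS$ are understood as upper integrals. In Theorem~\ref{thm:main} the proof shows that $\kappa_\cS$ is measurable.

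We now describe the configuration that we have to exclude.

\begin{definition}\label{def:ghost}
A \emph{crescent} of a disk $B'$ is a set $B\setminus\ol{B'}$, where $B\neq B'$ is a disk. We call $B'$ a \emph{junction} if at least three components of $\Om\setminus\ol{B'}$ contain a crescent of $B'$. A \emph{ghost of radius $r$} is a disk $B\not\subset\Om$ such that $B\setminus\ol{B'}\subset\Om$ for some junction $B'$.
\end{definition}

The main theorem reads as follows.

\begin{theorem}\label{thm:main}
Let $\Om\subset\R^2$ be a Jordan domain and let $r=1/h(\Om)$. Assume that
\begin{equation}\tag{NG}\label{NG}
\Om\text{ has no ghosts of radius }r.
\end{equation}
Then for every minimal Cheeger set $E$ of $\Om$ there is a nonempty family $\cS$ of cores such that $E=H_\cS$ up to a null set, and
\begin{equation}\label{eq:main}
\pi r^2=|G_\cS|-\int_{\R^2}\kappa_\cS(x)\,dx .
\end{equation}
In particular, $h(\Om)$ is the minimum of $P(H_\cS)/|H_\cS|$ over all nonempty families of cores.
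\end{theorem}

When there are finitely many cores, \eqref{eq:h} thus reduces to comparing finitely many explicit sets.

Assumption \eqref{NG} restricts neither the number of necks nor their length or width, and it asks for no regularity of $\pa\Om$. A crescent has diameter $2r$. Hence \eqref{NG} holds whenever no closed disk leaves three components of diameter at least $2r$. Branching is allowed as well. A ghost overlaps its junction, and the arc of its boundary outside the junction is longer than a half-circle. So a ghost can occur only where a region of width $2r$ begins immediately at a junction, and not, for instance, at a branch point of long thin corridors.

Without \eqref{NG} we obtain one inequality in \eqref{eq:main}, and we can decide exactly when \eqref{eq:inner} holds. The function $s\mapsto|\Om^s|$ is continuous and nonincreasing, so the equation $|\Om^s|=\pi s^2$ has exactly one positive solution. We call it $r_*$.

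\begin{theorem}\label{thm:all}
Let $\Om\subset\R^2$ be any Jordan domain and let $r=1/h(\Om)$.
\begin{itemize}
\item[(i)] There is a nonempty family $\cS$ of cores with $\pi r^2\le|G_\cS|-\int\kappa_\cS$.
\item[(ii)] Every component of $\Om^r$ has area at most $\pi r^2$.
\item[(iii)] We have $r\le r_*$. Equality holds if and only if all the cores of radius $r_*$ lie in a single component of $\Om^{r_*}$.
\end{itemize}
\end{theorem}

Part (iii) is a converse to the formula of \cite{LNS}, and its criterion can be checked without knowing $h(\Om)$. It is asked in \cite{LNS} whether the hypothesis $|\pa\Om|=0$ is needed. Parts (i) and (ii) show that it is not needed for \eqref{eq:inner}.

As in \cite[Corollary 1.5]{LNS}, the unknown radius can be removed from \eqref{NG} by assuming it on an interval.

\begin{corollary}\label{cor:range}
Suppose that the Jordan domain $\Om$ has no ghosts of radius $s$ for
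\[
\frac{\inr(\Om)}2\le s\le\frac12\Big(\frac{|\Om|}\pi\Big)^{1/2},
\]
where $\inr(\Om)$ is the inradius. Then $1/h(\Om)$ is the largest $s$ for which some hull $H$, built with disks of radius $s$, satisfies $|H|\ge sP(H)$.
\end{corollary}

\begin{example}
Let $\Om$ be the union of two overlapping disks of radius $1$ whose boundaries cross at $p$ and $q$. Let $|p-q|=2a$ and $a<r<1$. The set $\Om\setminus\ol{B(x)}$ has two components if $p,q\in\ol{B(x)}$, and one otherwise. So there are no junctions. There are two cores, and if $\cS$ contains both, then $\kappa_\cS$ is almost everywhere the indicator function of $B(p)\cap B(q)$. The integral in \eqref{eq:main} is the area of this lens,
\[
2r^2\arccos(a/r)-2a\sqrt{r^2-a^2}.
\]
\end{example}

We should say what is not proved here. For domains with ghosts we have only Theorem~\ref{thm:all}, and no description of the Cheeger sets. The family $\cS$ in Theorem~\ref{thm:main} is selected by comparing hulls; we do not show that it maximizes the right-hand side of \eqref{eq:main}. Finally, the theorem describes minimal Cheeger sets. These determine $h(\Om)$, but there may be larger Cheeger sets.

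The method differs from the analysis of the cut locus in \cite{LNS}. We use Blaschke's kinematic formula to write $|E|-rP(E)+\pi r^2$ as the integral of an integer that records how $B(x)$ meets $E$. The integer is $1$ when the disk fits in $E$, and negative when the disk cuts $E$. This use of the formula is classical for Bonnesen-type inequalities \cite{San,Oss}. The bound $r\le r_*$ also follows from classical estimates on parallel sets \cite{Mak,SzN}. The new work is to show that a minimal Cheeger set is cut by each disk no more often than the shape of $\Om$ forces it to be. The first step is a local version of the theorem of Pestov and Ionin \cite{PI}. Minimal Cheeger sets of Jordan domains are Jordan domains (Proposition~\ref{prop:structure}), so the statement makes sense.

\begin{theorem}\label{thm:PI}
Let $E$ be a minimal Cheeger set of a Jordan domain $\Om$, and let $r=1/h(\Om)$. Let $\tau\subset\pa B'$ be a crosscut of $E$ with far side $L$. Then for all $x$ in a set of positive measure, the disk $B=B(x)\ne B'$ satisfies $B\setminus\ol{B'}\subset L$ and one of the following:
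\[
\text{\rm(a)}\ \ B\subset L,\qquad\qquad \text{\rm(b)}\ \ \emptyset\neq B\cap\pa B'\subset\tau .
\]
Moreover, for these $x$, if $B\subset\Om$ then $\ol B\subset E$.
\end{theorem}

In case (b) the disk $B$ may fail to lie in $\Om$, and this is how ghosts arise. Under \eqref{NG} we show that the far side always meets a disk contained in $E$, by considering a shortest chord that cuts off a large part of $E$ with no such disk. Two ideas in that step are borrowed. Each disk chooses a side of every short chord, as a tangle does in graph theory \cite{RS}. A shortest chord is the diameter of an empty disk, as for the edges of a Gabriel graph \cite{GS}.

Section~\ref{sec:prelim} collects the preliminaries. Theorem~\ref{thm:PI} is proved in Section~\ref{sec:PI} and Theorem~\ref{thm:all} in Section~\ref{sec:all}. Section~\ref{sec:main} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:range}.

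\section{Preliminaries}\label{sec:prelim}

\subsection{Crescents, crosscuts and chords}

A crescent $B\setminus\ol{B'}$ is open and connected, and its closure contains an arc of $\pa B$ longer than a half-circle. Therefore it has diameter $2r$ and lies in no closed disk other than $\ol B$. For the same reason, any two crescents $B\setminus\ol{B'}$ and $B\setminus\ol{B''}$ meet. We also use the elementary fact that a closed disk of radius at most $r$ that contains the two tips of a lens $B\cap B'$ contains the whole lens.

Let $U$ be a Jordan domain. Its exterior is connected and has boundary $\pa U$. Hence
\begin{equation}\label{eq:fill}
\text{the interior of a Jordan curve contained in $\ol U$ lies in $U$.}
\end{equation}
Let $B\not\subset U$ be a disk. By \eqref{eq:fill}, all components of $U\cap\pa B$ are crosscuts. Each of them bounds exactly one component $Q$ of $U\cap B$, and we call it a \emph{crosscut of $Q$}. Any two crosscuts of $Q$ lie on each other's near sides, and a path leaving $Q$ must do so through one of them. It follows that
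\begin{equation}\label{eq:tree}
U\setminus Q\ \text{ is the disjoint union of the crosscuts of $Q$ and their far sides.}
\end{equation}
The same holds when $B$ is replaced by an open triangle with vertices on $\pa U$.

A \emph{chord} of $U$ is an open segment in $U$ with endpoints on $\pa U$. It divides $U$ into two Jordan domains, its \emph{sides}.

\begin{lemma}\label{lem:side}
Let $c$ be a chord of $U$ of length less than $2r$, contained in a closed disk $\ol{B'}$. Let $B(y)\subset U$ with $B(y)\ne B'$. Then $y\notin c$, and $B(y)\setminus\ol{B'}$ lies on the same side of $c$ as $y$.
\end{lemma}

\begin{proof}
The endpoints of $c$ lie outside $B(y)$ and $c$ is shorter than $2r$, so $c$ meets no diameter of $B(y)$ parallel to it. In particular $y\notin c$, and one of the two halves of $B(y)$ bounded by this diameter avoids $c$. That half is on the same side as $y$. It is not contained in $\ol{B'}$, since its closure contains two antipodal points of $\pa B(y)$. So it meets the crescent $B(y)\setminus\ol{B'}$, which is connected and avoids $c$.
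\end{proof}

\subsection{Regularity and topology of minimal Cheeger sets}

In this subsection $\Om$ is a Jordan domain and $r=1/h(\Om)$.

\begin{proposition}\label{prop:structure}
Minimal Cheeger sets exist. Each of them coincides, up to a null set, with a Jordan domain $E\subset\Om$ with rectifiable boundary, and $|E|\ge4\pi r^2$. Each component of $\pa E\cap\Om$ is a crosscut of $\Om$ of length at most $\pi r$, and near it $E$ coincides with the corresponding disk.
\end{proposition}

\begin{proof}
By the isoperimetric inequality, every Cheeger set has area at least $4\pi r^2$. By compactness there is one of least area, and it is minimal.

Let $E$ be minimal. We use two results of \cite[Theorem 1 and Corollary 1]{ACMM}. First, a set of finite perimeter is a disjoint union of indecomposable sets whose perimeters add up. Each of these would be a Cheeger set, so $E$ is indecomposable. Second, a bounded indecomposable planar set is, up to a null set, the interior $U$ of a rectifiable Jordan curve minus the interiors of countably many others. Its essential boundary is the union of these curves up to an $\Hau^1$-null set, and its perimeter is the sum of their lengths.

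Thus $\pa U\subset\ol\Om$, and $U\subset\Om$ by \eqref{eq:fill}. Since $|U|\ge|E|$ and $P(U)\le P(E)$, optimality gives $E=U$ up to a null set. The last assertion is the standard regularity of the free boundary, valid in any bounded domain; see \cite[Proposition 2.5]{LNS} and \cite{LP}.
\end{proof}

We always use this representative of $E$, and we call the components of $\pa E\cap\Om$ \emph{free arcs}. Since $E$ is connected, it lies on the near side of each free arc. A path in $\Om$ from a point outside $\ol E$ to $E$ first meets $\ol E$ on a free arc. Therefore
\begin{equation}\label{eq:free}
\Om\setminus E\ \text{ is the disjoint union of the free arcs and their far sides.}
\end{equation}
We set
\[
G=\{y:\ \ol{B(y)}\subset E\},\qquad X=\bigcup_{y\in G}B(y).
\]

\begin{lemma}\label{lem:roll}
Let $E$ be a minimal Cheeger set.
\begin{itemize}
\item[(i)] If a disk $B\subset\Om$ meets $\pa E$, then $E\cap B=B\cap B''$ for some disk $B''\neq B$.
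\item[(ii)] The set $G$ is a union of cores.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A free arc $\sigma\subset\pa B''$ that meets $B$ contains $B\cap\pa B''$, and then $B\setminus\ol{B''}\subset D(\sigma)$. Any two such crescents meet, so by \eqref{eq:free} only one free arc meets $B$. The claim follows.

(ii) The set $G$ is open and lies in the union of the cores. Let $y$ belong to a core and to $\ol G$. Then $B(y)\subset E$ and $\ol{B(y)}\subset\Om$. If $\pa B(y)$ touched a free arc, the two circles would coincide. The free arc would then be the whole circle, which is impossible. So $y\in G$, and $G$ is relatively closed in each core.
\end{proof}

\subsection{The kinematic identity}

Let $\Gamma$ be a rectifiable simple curve, parametrized by arc length, and let $n(x)=\#(\Gamma\cap\pa B(x))$. The area formula for the Lipschitz map $(s,\theta)\mapsto\Gamma(s)+re^{i\theta}$ gives Poincar\'e's formula
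\begin{equation}\label{eq:poincare}
\int_{\R^2}n(x)\,dx=4r\Hau^1(\Gamma).
\end{equation}
It also shows that for almost every $x$ the number $n(x)$ is finite and $\Gamma$ is differentiable and transversal to $\pa B(x)$ at every common point. We call such $x$ \emph{generic} for $\Gamma$.

Let $U$ be a Jordan domain with rectifiable boundary, and let $x$ be generic for $\pa U$. We define
\[
w_U(x)=\sum_Q\big(1-j(Q)\big),
\]
where $Q$ runs over the components of $U\cap B(x)$ and $j(Q)$ is the number of crosscuts of $Q$. If $\ol{B(x)}\subset U$ or $\ol U\subset B(x)$, there is one component and no crosscut, so $w_U(x)=1$. In all other cases $j(Q)\ge1$ for every $Q$, so $w_U(x)\le0$.

\begin{proposition}\label{prop:kin}
For every Jordan domain $U$ with rectifiable boundary,
\[
\int_{\R^2}w_U(x)\,dx=|U|-rP(U)+\pi r^2 .
\]
\end{proposition}

\begin{proof}
Let $q(x)$ be the number of components of $U\cap B(x)$, so that $w_U=q-n/2$. If $\pa U$ is smooth, Blaschke's kinematic formula \cite[Chapter 7]{San} states that $\int q=|U|+rP(U)+\pi r^2$. Together with \eqref{eq:poincare} this proves the claim.

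In general, let $f$ be a conformal map of the unit disk onto $U$, and let $U_k$ be the image of the concentric disk of radius $1-1/k$. The parametrized curves $\pa U_k$ converge uniformly to $\pa U$, and their lengths converge to $\Hau^1(\pa U)=P(U)$ \cite[Theorems 2.6 and 6.8]{Pom}. Let $n_k$ be their intersection numbers. Transversal crossings persist, so $\liminf n_k\ge n$ almost everywhere. Since $\int n_k\to\int n$, we get $n_k\to n$ in $L^1$. Along a subsequence, for almost every $x$ we then have $n_k(x)=n(x)$ for large $k$.

Fix such an $x$, generic for all the curves. If $n(x)=0$, clearly $w_{U_k}(x)=w_U(x)$ for large $k$. If $n(x)>0$, then for large $k$ the crossings of $\pa U_k$ correspond to those of $\pa U$, with the same directions and the same cyclic orders along the curve and along the circle. These data determine $q$: the boundary of a component is traced by following the curve inside the disk and the circle inside the domain, alternately. So again $w_{U_k}(x)=w_U(x)$ for large $k$.

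The functions $w_{U_k}$ vanish outside a fixed bounded set and satisfy $|w_{U_k}|\le n_k+1$. Hence they converge to $w_U$ in $L^1$, and the identity passes to the limit.
\end{proof}

Let $E$ be a minimal Cheeger set and $r=1/h(\Om)$. Then $|E|=rP(E)$, and $E$ is too large to fit in a disk. So Proposition~\ref{prop:kin} becomes
\begin{equation}\label{eq:kinE}
\pi r^2=|G|-\int_{\R^2\setminus G}\ \sum_Q\big(j(Q)-1\big)\,dx ,
\end{equation}
where $Q$ runs over the components of $E\cap B(x)$ and every term of the sum is nonnegative. In particular $G\neq\emptyset$.

\section{Proof of Theorem \ref{thm:PI}}\label{sec:PI}

\begin{proof}[Proof of Theorem \ref{thm:PI}]
Let $E'$ be the near side of $\tau$. By minimality $rP(E')>|E'|$, while $rP(E)=|E|$. Since $P(E')=P(E)-P(L)+2\Hau^1(\tau)$, we obtain
\begin{equation}\label{eq:gain}
|L|-rP(L)+2r\Hau^1(\tau)>0 .
\end{equation}
Let $m(x)=\#(\tau\cap\pa B(x))$, and let $e(x)$ be the number of endpoints of $\tau$ in $B(x)$. Then $\int m=4r\Hau^1(\tau)$ and $\int e=2\pi r^2$. By Proposition~\ref{prop:kin}, the integral of
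\[
g=w_L+\frac{m-e}2
\]
is the left-hand side of \eqref{eq:gain}. So $g>0$ on a set of positive measure.

Take $x$ in this set, generic for $\pa L$ and for $\pa E$, such that $B=B(x)$ differs from $B'$ and $\pa B$ avoids the endpoints of $\tau$. If $\ol B\subset L$, we are in case (a). If $\ol L\subset B$, then $w_L=1$, $m=0$ and $e=2$, so $g=0$; this case does not occur.

In the remaining case $w_L\le0$. Since $m\le2$, the condition $g>0$ forces $m=2$, $e=0$ and $w_L=0$. Thus $\tau$ enters and leaves $B$ at two points $a$ and $b$, and between them it runs along the whole arc $B\cap\pa B'$. Moreover every component of $L\cap B$ has exactly one crosscut.

Let $Q$ be the component of $L\cap B$ adjacent to the arc $B\cap\pa B'$. Near that arc, $L$ coincides with the complement of $\ol{B'}$. So both ends of the arc $\pa B\setminus\ol{B'}$, next to $a$ and next to $b$, lie on crosscuts of $Q$. There is only one such crosscut, so it is the whole arc $\pa B\setminus\ol{B'}$. The boundary of the crescent $B\setminus\ol{B'}$ therefore lies in $\ol L$, and the crescent lies in $L$ by \eqref{eq:fill}. We are in case (b).

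Finally, suppose $B\subset\Om$. If $B$ met $\pa E$, Lemma~\ref{lem:roll}(i) would give a crescent $B\setminus\ol{B''}$ disjoint from $E$. This is impossible, because that crescent meets $B\setminus\ol{B'}\subset E$. Hence $B\subset E$, and $\ol B\subset E$ since $x$ is generic for $\pa E$.
\end{proof}

We record a consequence for chords.

\begin{lemma}\label{lem:chord}
Let $c$ be a chord of a minimal Cheeger set $E$, and let $R$ be one of its sides. Let $B'$ be a disk containing $\ol c$, and let $Q$ be the component of $E\cap B'$ containing $c$. If $R\not\subset\ol{B'}$, then $R$ contains the far side of a crosscut of $Q$, and $\diam R\ge2r$.
\end{lemma}

\begin{proof}
By \eqref{eq:tree}, a point of $R\setminus\ol{B'}$ lies in the far side of a crosscut of $Q$. This far side is connected and avoids $c$, so it lies in $R$. It contains a crescent by Theorem~\ref{thm:PI}.
\end{proof}

\section{Proof of Theorem \ref{thm:all}}\label{sec:all}

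Let $E$ be a minimal Cheeger set. By Lemma~\ref{lem:roll}(ii) and \eqref{eq:kinE}, we have $G=G_\cS$ and $X=X_\cS$ for a nonempty family $\cS$ of cores. We first compare how a disk cuts $E$ with how it cuts $\Om$.

Let $x$ be generic for $\pa E$, with $B(x)\not\subset\Om$, and let $\widetilde Q$ be a component of $\Om\cap B(x)$. We form a bipartite graph. Its vertices of the first kind are the crosscuts $\sigma$ of $\widetilde Q$ such that $\sigma\cup D(\sigma)$ meets $E$. Its vertices of the second kind are the components $Q$ of $E\cap B(x)$ contained in $\widetilde Q$. For each crosscut of $Q$ we draw one edge, joining $Q$ to the crosscut $\sigma$ that contains it.

\begin{lemma}\label{lem:graph}
This graph is connected, and
\begin{equation}\label{eq:compare}
\sum_{Q\subset\widetilde Q}\big(j(Q)-1\big)\ge\big(j_\cS(\widetilde Q)-1\big)_+ .
\end{equation}
\end{lemma}

\begin{proof}
To each component of the graph associate the union of its sets $Q$ and its sets $E\cap(\sigma\cup D(\sigma))$. These unions are open, and they partition $E$ by \eqref{eq:tree}. Since $E$ is connected, so is the graph.

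The graph has $\sum j(Q)$ edges, and a connected graph has at most one more vertex than edges. So the number of vertices of the first kind is at most $1+\sum(j(Q)-1)$. Every essential crosscut of $\widetilde Q$ is such a vertex, because $X\subset E$. As the left-hand side of \eqref{eq:compare} is nonnegative, the inequality follows.
\end{proof}

The next lemma is a form of the estimate of Sz.-Nagy \cite{SzN}. We include the short proof.

\begin{lemma}\label{lem:nagy}
Let $0<\e<s$ and let $C$ be a component of $\Om^s$. There is a nonempty open set $F\subset\Om$ such that
\[
|F|-(s-\e)P(F)\ge|C|-\pi s^2 .
\]
\end{lemma}

\begin{proof}
Choose a finite set $Z\subset C$ with $C\subset\bigcup_{z\in Z}B_\e(z)$, and set $F_t=\bigcup_{z\in Z}B_t(z)$. For $\e\le t\le s$ the set $F_t$ is connected and contained in $\Om$. The function $P(F_t)$ is continuous and piecewise smooth. Let $\Theta$ be the total angle of the arcs of $\pa F_t$, and let $\alpha_i$ be the turning angles at its reentrant corners. By the Gauss--Bonnet formula,
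\[
\frac d{dt}P(F_t)=\Theta-\sum_i2\tan\frac{\alpha_i}2\le\Theta-\sum_i\alpha_i=2\pi\chi(F_t)\le2\pi .
\]
Hence $P(F_t)\ge P(F_s)-2\pi(s-t)$. Integrating over $[\e,s]$ gives
\[
|F_s|-|C|\ge|F_s|-|F_\e|\ge(s-\e)P(F_s)-\pi s^2 .
\]
We take $F=F_s$.
\end{proof}

\begin{lemma}\label{lem:separate}
If $y_1$ and $y_2$ lie in different components of $\Om^r$, then some chord of $\Om$ of length less than $2r$ separates them in $\Om$.
\end{lemma}

\begin{proof}
Since $\Om^r$ is compact, there is a Jordan curve in $\R^2\setminus\Om^r$ that separates $y_1$ from $y_2$. Divide it into consecutive arcs, the $i$-th of which lies in a disk $B(c_i)$ with $c_i\notin\Om$. Consecutive disks overlap, so $|c_i-c_{i+1}|<2r$. The curve is homotopic, inside $\bigcup_iB(c_i)$, to the closed polygon with vertices $c_i$. These disks avoid $y_1$ and $y_2$, so the polygon has different winding numbers about the two points.

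Take a polygonal path in $\Om$ from $y_1$ to $y_2$, in general position. Its algebraic intersection number with the polygon is nonzero. The part of the polygon in $\Om$ is a union of chords of length less than $2r$, and the path crosses one of them a nonzero algebraic number of times. That chord separates $y_1$ from $y_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
(i) For generic $x\notin G$, the sum in \eqref{eq:kinE} is at least $\kappa_\cS(x)$. This follows from \eqref{eq:compare} when $B(x)\not\subset\Om$, and is trivial otherwise. Since $\kappa_\cS=0$ on $G$, the claim follows.

(ii) Apply Lemma~\ref{lem:nagy} with $s=r$. Since $P(F)\ge|F|/r$, we get $|C|-\pi r^2\le\e|\Om|/r$. Now let $\e\to0$.

(iii) By (i), $|\Om^r|\ge\pi r^2$, so $r\le r_*$. Positive level sets of the distance function are null, so the cores of radius $s$ fill $\Om^s$ up to a null set.

Suppose that all cores of radius $r_*$ lie in one component $C$ of $\Om^{r_*}$. Then $|C|=\pi r_*^2$, and Lemma~\ref{lem:nagy} gives $h(\Om)\le1/(r_*-\e)$ for every small $\e>0$. So $r=r_*$.

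Conversely, suppose $r=r_*$. By (i), the family $\cS$ contains every core and $\kappa_\cS=0$ almost everywhere. Assume that two points $y_1,y_2\in G_\cS$ lie in different components of $\Om^r$, and let $c$ be the chord given by Lemma~\ref{lem:separate}. The set of $x$ with $\ol c\subset B(x)$ is open and nonempty. For such $x$, let $\widetilde Q$ be the component of $\Om\cap B(x)$ containing $c$. By Lemma~\ref{lem:side}, the crescents $B(y_i)\setminus\ol{B(x)}$ lie on different sides of $c$. The far sides of the crosscuts of $\widetilde Q$ are connected and avoid $c$, so the two crescents lie in different far sides. Thus $j_\cS(\widetilde Q)\ge2$ and $\kappa_\cS(x)\ge1$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Throughout this section we assume \eqref{NG}, and $E$, $G$, $X$ and $\cS$ are as in Section~\ref{sec:all}. Equality in \eqref{eq:compare} could fail in two ways. The set $E$ could meet a crosscut of $\Om$ more than once, or it could enter a dead end that contains no point of $X$. We exclude these in turn.

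\begin{proposition}\label{prop:once}
For every crosscut $\sigma$ of $\Om$, the set $E\cap\sigma$ is connected.
\end{proposition}

\begin{proof}
Let $\sigma\subset\pa B$, and suppose that a point $y\in\sigma\setminus E$ lies between two points $z_1,z_2\in E\cap\sigma$. We shall produce a ghost.

\emph{Step one: a crescent in $\Om$.} By \eqref{eq:free}, $y\in\sigma'\cup D(\sigma')$ for some free arc $\sigma'\subset\pa B'$. The points $z_1$ and $z_2$ lie on the near side $\Om_0$ of $\sigma'$. So $\sigma$ meets $\sigma'$, and $B'\ne B$. The two circles are not tangent, for then $\sigma\setminus\sigma'$ would lie in $D(\sigma')$. Hence they cross at two points $a$ and $b$.

Each crossing of $\sigma'$ changes the side. So between $z_1$ and $z_2$ the arc $\sigma$ crosses $\sigma'$ at both $a$ and $b$, and between $a$ and $b$ it lies in $D(\sigma')$. This part of $\sigma$ is therefore the arc $\pa B\setminus\ol{B'}$. Since $\sigma'$ has length at most $\pi r$ and contains $a$ and $b$, it contains the short arc $B\cap\pa B'$. By \eqref{eq:fill}, the closure of the crescent $B\setminus\ol{B'}$ is a compact subset of $\Om$, and the crescent lies in $D(\sigma')$.

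Let $T\in\pa\Om$ be an endpoint of $\sigma$. It lies on $\pa B\cap B'$. A small translate $\widetilde B$ of $B$ contains $T$ and still satisfies $\widetilde B\setminus\ol{B'}\subset\Om$. So $\widetilde B$ is a ghost as soon as $B'$ is a junction.

\emph{Step two: $B'$ is a junction.} Join the midpoint of the arc $B\cap\pa B'$ to $T$ by a segment, and let $\ell$ be its open initial part, up to the first point of $\pa\Om$. Then $\ell\subset B\cap B'$ is a chord of $\Om_0$. It divides $\Om_0$ into a side $\Om_a$ adjacent to $a$ and a side $\Om_b$ adjacent to $b$. The set $E\cap\ell$ is an initial segment of $\ell$. Indeed, $\ell$ can leave $E$ only by leaving the disk of a free arc, and a line cannot cross that arc again in the opposite direction.

Let $Q$ and $Q'$ be the components of $E\cap B$ and of $E\cap B'$ that contain $E\cap\ell$. Near $\sigma'$ the set $E$ coincides with $B'$. So $Q$ has a crosscut that starts at $a$. This crosscut and its far side avoid $\ell$, so they lie in $\Om_a$. By Theorem~\ref{thm:PI} the far side contains a crescent $B_1\setminus\ol B$, and we may choose $B_1\ne B'$. This crescent is not contained in $\ol{B'}$. Hence $E\cap\Om_a$ contains a point outside $\ol{B'}$.

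By \eqref{eq:tree}, that point lies in the far side of a crosscut of $Q'$. This far side also avoids $\ell$, so it lies in $\Om_a$. By Theorem~\ref{thm:PI} it contains a crescent of $B'$. In the same way, $\Om_b$ contains a crescent of $B'$, and by Step one so does $D(\sigma')$. Since $\sigma'\cup\ell\subset\ol{B'}$, the three crescents lie in different components of $\Om\setminus\ol{B'}$. Thus $B'$ is a junction, contradicting \eqref{NG}.
\end{proof}

In particular, if a crosscut $\tau$ of $E$ lies on a crosscut $\sigma$ of $\Om$, then $\tau=E\cap\sigma$, and the far side of $\tau$ is contained in $D(\sigma)$.

\begin{lemma}\label{lem:three}
Suppose that a component $Q$ of $E\cap B'$ has at least three crosscuts. Then the far side of each of them contains a crescent $B(y)\setminus\ol{B'}$ with $y\in G$.
\end{lemma}

\begin{proof}
Let $\tau$ be a crosscut of $Q$, and let $B$ be a disk given by Theorem~\ref{thm:PI} for $\tau$. If $B\subset\Om$, its center lies in $G$ and we are done.

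Suppose $B\not\subset\Om$. Then we are in case (b), and so $B'\not\subset\Om$. By Proposition~\ref{prop:once}, the crosscuts of $Q$ lie on distinct crosscuts of one component of $\Om\cap B'$. The far sides of the latter are pairwise disjoint by \eqref{eq:tree}, and each contains a crescent of $B'$ by Theorem~\ref{thm:PI}. So $B'$ is a junction and $B$ is a ghost, contradicting \eqref{NG}.
\end{proof}

We call a chord $c$ of $E$ \emph{bad} if its length is less than $2r$ and it has a side $R$ with
\[
R\cap G=\emptyset,\qquad\diam R\ge2r .
\]
For $p\neq q$, let $O(p,q)$ denote the open disk with diameter $[p,q]$.

\begin{lemma}\label{lem:shorter}
Let $c$ be a bad chord with endpoints $p$ and $q$, and let $T\in\pa E\cap O(p,q)$. Then $[p,T]\cup[T,q]$ contains a bad chord.
\end{lemma}

\begin{proof}
Let $R$ be the side of $c$ in the definition. The triangle $pTq$ is nondegenerate and lies in a closed disk of radius less than $r$. Each of its points is therefore at distance less than $r$ from one of its vertices, so the closed triangle avoids $G$.

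Intersect $E$ with the open triangle, and let $\Delta$ be the component adjacent to $c$. By \eqref{eq:tree}, $E\setminus\Delta$ is the disjoint union of sets $c_i\cup R_i$. Here $c_0=c$, the other $c_i$ are chords contained in $[p,T]\cup[T,q]$, and $R_i$ is the side of $c_i$ that does not contain $\Delta$.

\emph{Case one: $\Delta\subset R$.} Then $R$ is the union of $\Delta$ and the sets $c_i\cup R_i$ with $i\ne0$, and these $R_i$ avoid $G$. Suppose that none of these chords is bad, so that $\diam R_i<2r$ for all $i\ne0$. By Lemma~\ref{lem:chord}, $R\subset\ol{B'}$ for every disk $B'$ containing the closed triangle. The intersection of two distinct closed disks has diameter less than $2r$. So $\diam R<2r$, a contradiction.

\emph{Case two: $R=R_0$.} Then $G\subset\bigcup_{i\ne0}R_i$. If $G$ lies in a single $R_i$, then the other side of $c_i$ contains $R$ and avoids $G$, so $c_i$ is bad.

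Otherwise $G$ meets two of the sides, say $R_1$ and $R_2$. Choose a disk $B'$ that contains the closed triangle and satisfies $R\not\subset\ol{B'}$. This is possible because $R$ lies in at most one closed disk. By Lemma~\ref{lem:side}, $R_1$ and $R_2$ are not contained in $\ol{B'}$ either. By Lemma~\ref{lem:chord}, the component of $E\cap B'$ containing $\Delta$ has three crosscuts, with far sides in $R$, $R_1$ and $R_2$. Lemma~\ref{lem:three} gives $y\in G$ with $B(y)\setminus\ol{B'}\subset R$. Then $y\in R$ by Lemma~\ref{lem:side}, a contradiction.
\end{proof}

\begin{proposition}\label{prop:nobad}
There are no bad chords.
\end{proposition}

\begin{proof}
Suppose there are, and let $d<2r$ be the infimum of their lengths. Take bad chords with endpoints $p_k\to p$ and $q_k\to q$, where $|p-q|=d$, and let $R_k$ be the corresponding sides. After passing to a subsequence, the Jordan curves $\pa R_k$ converge uniformly to a closed curve $\gamma$, made of $[p,q]$ and an arc of $\pa E$. The curve $\gamma$ has diameter at least $2r$. It avoids $G$, and its winding number about each point of $G$ is zero. If $p=q$, then $\gamma$ would be either a point or all of $\pa E$, and neither is possible. So $d>0$.

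We claim that $O=O(p,q)$ contains no point $T$ of $\pa E$. Otherwise, for large $k$ we would have $T\in O(p_k,q_k)$, with $|T-p_k|<d$ and $|T-q_k|<d$. Lemma~\ref{lem:shorter} would then give a bad chord of length less than $d$. Since $O$ meets $E$, it follows that $O\subset E$. So the open segment $c$ from $p$ to $q$ is a chord. The curve $\gamma$ bounds one of its sides, $R$, and $R\cap G=\emptyset$.

Let $\tau$ be the short arc of radius $r$ from $p$ to $q$ that lies in $R\cap O$, and let $B'$ be its disk. Then $\tau$ is a crosscut of $E$, and its far side lies in $R$. Let $B=B(x)$ be given by Theorem~\ref{thm:PI}. In case (a) we have $B\subset E$. In case (b) the tips of the lens $B\cap B'$ lie in $\ol O$, so the lens lies in $O$, and again $B\subset E$. Therefore $x\in G$. Since $B\setminus\ol{B'}\subset R$, Lemma~\ref{lem:side} gives $x\in R$. This contradicts $R\cap G=\emptyset$.
\end{proof}

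\begin{proposition}\label{prop:meets}
The far side of every crosscut of $E$ meets $X$.
\end{proposition}

\begin{proof}
Suppose that the far side $L$ of a crosscut $\tau\subset\pa B'$ avoids $X$. The disks given by Theorem~\ref{thm:PI} are then not contained in $\Om$. So they are of type (b), and $B'\not\subset\Om$.

Let $Q$ be the component of $E\cap B'$ bounded by $\tau$. By Lemma~\ref{lem:three} it has at most two crosscuts. For each $y\in G$, the crescent $B(y)\setminus\ol{B'}$ lies in the far side of a crosscut of $Q$, and not in $L$. Since $G\ne\emptyset$, there is exactly one more crosscut $\tau_1$, and its far side $L_1$ contains all these crescents.

Thus $Q$ is a Jordan domain bounded by $\tau$, $\tau_1$ and two disjoint closed arcs $\gamma_1,\gamma_2\subset\pa E\cap\ol{B'}$, which may be single points. We have $\dist(\gamma_1,\gamma_2)<2r$. Otherwise $\gamma_1$ and $\gamma_2$ would be antipodal points of $\pa B'$, and $Q$ would equal $B'$.

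Let $c$ be a shortest open segment from $\gamma_1$ to $\gamma_2$. It lies in $B'$ and avoids $\pa Q$. A simple path in $Q$ from $\tau$ to $\tau_1$ separates $\gamma_1$ from $\gamma_2$ in $\ol{B'}$, so it meets $c$. Hence $c\subset Q$, and $c$ is a chord of $E$ that separates $L$ from $L_1$. By Lemma~\ref{lem:side}, all of $G$ lies on the side of $L_1$. The other side contains $L$, which contains a crescent and so has diameter at least $2r$. Thus $c$ is bad, contradicting Proposition~\ref{prop:nobad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that $E=H_\cS$. Free arcs are not essential, since their far sides avoid $E$. So \eqref{eq:free} gives $H_\cS\subset E$.

Conversely, let $\sigma$ be a crosscut of $\Om$ that is not essential, and suppose that $E$ meets $D(\sigma)$. Since $X\subset E$ lies on the near side, $E$ meets $\sigma$. By Proposition~\ref{prop:once}, $E\cap\sigma$ is a crosscut of $E$ whose far side lies in $D(\sigma)$. That far side meets $X$ by Proposition~\ref{prop:meets}, a contradiction. So the open set $E$ avoids $D(\sigma)$ for every such $\sigma$, and $E\subset H_\cS$.

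To prove \eqref{eq:main}, we show that the sum in \eqref{eq:kinE} equals $\kappa_\cS(x)$ for almost every $x\notin G$. We may assume that $x$ is generic for $\pa E$ and that $\dist(x,\pa\Om)\neq r$.

If $\ol{B(x)}\subset\Om$, then by Lemma~\ref{lem:roll}(i) the set $E\cap B(x)$ is either empty or a lens with a single crosscut. Both quantities then vanish.

If $B(x)\not\subset\Om$, let $\widetilde Q$ be a component of $\Om\cap B(x)$ and consider the graph of Lemma~\ref{lem:graph}. By Proposition~\ref{prop:once}, each vertex of the first kind belongs to at most one edge. Since the graph is connected, $\widetilde Q$ contains at most one component $Q$ of $E\cap B(x)$. If it contains none, \eqref{eq:compare} is an equality. If it contains one, the crosscuts of $Q$ lie on distinct crosscuts of $\widetilde Q$, and these are essential by Proposition~\ref{prop:meets}. So $j(Q)\le j_\cS(\widetilde Q)$, and \eqref{eq:compare} is again an equality. Summing over $\widetilde Q$ proves \eqref{eq:main}.

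Finally, every hull is an open subset of $\Om$ that contains a disk. Hence its ratio of perimeter to area is at least $h(\Om)$, and we have just found a hull that attains this value.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
Using a largest inscribed disk as a competitor gives $h(\Om)\le2/\inr(\Om)$. The isoperimetric inequality gives $h(\Om)\ge2(\pi/|\Om|)^{1/2}$. So $r=1/h(\Om)$ lies in the stated interval, and Theorem~\ref{thm:main} provides a hull of radius $r$ with $|H|=rP(H)$. For $s>r$, no subset of $\Om$ of positive area satisfies $|H|\ge sP(H)$.
\end{proof}

\begin{thebibliography}{ACMM}

\bibitem[ACMM]{ACMM} L.~Ambrosio, V.~Caselles, S.~Masnou and J.-M.~Morel, \emph{Connected components of sets of finite perimeter and applications to image processing}, J. Eur. Math. Soc. \textbf{3} (2001), 39--92.

\bibitem[Che]{Che} J.~Cheeger, \emph{A lower bound for the smallest eigenvalue of the Laplacian}, in: Problems in Analysis, Princeton Univ. Press, 1970, 195--199.

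\bibitem[GS]{GS} K.~R.~Gabriel and R.~R.~Sokal, \emph{A new statistical approach to geographic variation analysis}, Systematic Zoology \textbf{18} (1969), 259--278.

\bibitem[KL]{KL} B.~Kawohl and T.~Lachand-Robert, \emph{Characterization of Cheeger sets for convex subsets of the plane}, Pacific J. Math. \textbf{225} (2006), 103--118.

\bibitem[KP]{KP} D.~Krej\v{c}i\v{r}\'ik and A.~Pratelli, \emph{The Cheeger constant of curved strips}, Pacific J. Math. \textbf{254} (2011), 309--333.

\bibitem[LNS]{LNS} G.~P.~Leonardi, R.~Neumayer and G.~Saracco, \emph{The Cheeger constant of a Jordan domain without necks}, Calc. Var. Partial Differential Equations \textbf{56} (2017), Art.~164.

\bibitem[LP]{LP} G.~P.~Leonardi and A.~Pratelli, \emph{On the Cheeger sets in strips and non-convex domains}, Calc. Var. Partial Differential Equations \textbf{55} (2016), Art.~15.

\bibitem[LS20]{LS20} G.~P.~Leonardi and G.~Saracco, \emph{Minimizers of the prescribed curvature functional in a Jordan domain with no necks}, ESAIM Control Optim. Calc. Var. \textbf{26} (2020), Art.~76.

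\bibitem[LS22]{LS22} G.~P.~Leonardi and G.~Saracco, \emph{The isoperimetric problem in 2d domains without necks}, Calc. Var. Partial Differential Equations \textbf{61} (2022), Art.~56.

\bibitem[Mak]{Mak} E.~Makai, \emph{Steiner type inequalities in plane geometry}, Period. Polytech. Elec. Engrg. \textbf{3} (1959), 345--355.

\bibitem[Oss]{Oss} R.~Osserman, \emph{Bonnesen-style isoperimetric inequalities}, Amer. Math. Monthly \textbf{86} (1979), 1--29.

\bibitem[PI]{PI} G.~Pestov and V.~Ionin, \emph{On the largest possible circle imbedded in a given closed curve}, Dokl. Akad. Nauk SSSR \textbf{127} (1959), 1170--1172.

\bibitem[Pom]{Pom} Ch.~Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem[RS]{RS} N.~Robertson and P.~D.~Seymour, \emph{Graph minors. X. Obstructions to tree-decomposition}, J. Combin. Theory Ser. B \textbf{52} (1991), 153--190.

\bibitem[San]{San} L.~A.~Santal\'o, \emph{Integral Geometry and Geometric Probability}, Addison-Wesley, 1976.

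\bibitem[Sar]{Sar} G.~Saracco, \emph{A sufficient criterion to determine planar self-Cheeger sets}, J. Convex Anal. \textbf{28} (2021), 951--958.

\bibitem[SZ]{SZ} E.~Stredulinsky and W.~P.~Ziemer, \emph{Area minimizing sets subject to a volume constraint in a convex set}, J. Geom. Anal. \textbf{7} (1997), 653--677.

\bibitem[SzN]{SzN} B.~Sz.-Nagy, \emph{\"Uber Parallelmengen nichtkonvexer ebener Bereiche}, Acta Sci. Math. (Szeged) \textbf{20} (1959), 36--47.

\end{thebibliography}

\end{document}
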